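\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\def\scrF{{\mathcal F}}
\def\scrN{{\mathcal N}}
\def\scrX{{\mathcal X}}
\def\scrY{{\mathcal Y}}
\def\fM{{\mathfrak M}}

\def\vecx{{\mathbf x}}
\def\vecy{{\mathbf y}}

\def\e{\mathrm{e}}
\def\Prob{\mathbf{P}}
\def\E{\mathbf{E}}

\title[The smallest point on a random Fano hypersurface]{The distribution of the smallest rational point on a random Fano hypersurface of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest rational point on a typical locally soluble Fano hypersurface in $\PP^n$ has anticanonical height comparable to the size of the coefficients. We determine the distribution of this height in large dimension. After multiplication by Peyre's constant it follows the exponential law, up to an error $O(\e^{-cn^2})$ which is uniform over the whole Fano range. For fixed degree $d$ the error is $O(\e^{-c_dn^d})$. As $n\to\infty$, the normalized heights of all rational points converge to a Poisson process. These results refine the theorems of Le Boudec and of Browning, Le Boudec and Sawin on the order of magnitude of the smallest point.
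\end{abstract}

\maketitle

\section{Introduction\label{secIntro}}

Let $2\leq d\leq n$, let $f\in\ZZ[X_0,\ldots,X_n]$ be a form of degree $d$, and let $V_f\subset\PP^n$ be the hypersurface $f=0$. We study the distribution, for random $f$, of the least height of a rational point,
\begin{equation}
\fM(f)=\min_{x\in V_f(\QQ)} H(x),\qquad H(x)=\|x\|^{n+1-d}.
\end{equation}
Here points are represented by primitive integer vectors, $\|\cdot\|$ is the Euclidean norm, and $\fM(f)=\infty$ if there is no rational point. We identify $f$ with its coefficient vector in $\ZZ^m$, $m=\binom{n+d}{d}$, and denote by $\scrF(A)$ the set of primitive, nonsingular, everywhere locally soluble forms with $\|f\|\leq A$.

The natural unit for $\fM(f)$ is the reciprocal of Peyre's constant \cite{Peyre95}, the conjectured number of rational points per unit of height. For $n\geq 4$ this constant is
\begin{equation}\label{tau}
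\tau(f)=\frac12\,\sigma_\infty(f)\prod_p\sigma_p(f),
\end{equation}
with the local densities
\begin{equation}
\sigma_\infty(f)=\int_{\substack{\|y\|\leq 1\\ f(y)=0}}\frac{dS(y)}{\|\nabla f(y)\|},
\qquad
\sigma_p(f)=\lim_{k\to\infty}\frac{\#\{x\bmod p^k : p\nmid x,\ p^k\mid f(x)\}}{p^{kn}} .
\end{equation}
Elsenhans and Jahnel \cite{EJ07,EJ10} compared $\fM$ with $1/\tau$ in large numerical experiments on diagonal quartic threefolds and cubic surfaces. Their data suggest $\fM\ll\tau^{-1-\epsilon}$, and they constructed special sequences along which $\tau\fM$ is unbounded.

For the family of all hypersurfaces, the typical order of magnitude of $\fM(f)$ is known. Suppose $(d,n)\neq(2,2),(3,3)$ and $\xi(A)\to\infty$. Then almost all $f\in\scrF(A)$ satisfy
\begin{equation}\label{known}
A/\xi(A)\leq \fM(f)\leq A\,\xi(A).
\end{equation}
The lower bound is due to Le Boudec \cite{LeBoudec21}. The upper bound is due to Browning, Le Boudec and Sawin \cite{BLS23}, who thereby proved a conjecture of Poonen and Voloch \cite{PV04} in this range. See also \cite{BD14} for diagonal forms, \cite{MS23} for points in adelic neighbourhoods, and \cite{BS25} for forms of growing degree. The bounds \eqref{known} come from the first and second moments of the number of points of bounded height. Two moments do not determine the distribution of $\fM(f)$ inside the window \eqref{known}, and it is this distribution that we identify here when the dimension is large.

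The quality of our results is governed by the integer
\begin{equation}\label{Kdef}
K=K(d,n)=\max_{1\leq r\leq d}\bigg\lfloor\frac{1}{10r}\binom{\lfloor\frac{n+1}{4r}\rfloor+r-1}{r}\bigg\rfloor .
\end{equation}
We assume throughout that $K\geq 1$.

\begin{thm}\label{thm1}
Choose $f\in\scrF(A)$ uniformly at random. Then
\begin{equation}
\limsup_{A\to\infty}\ \sup_{t\geq 0}\ \big|\Prob\big(\tau(f)\,\fM(f)>t\big)-\e^{-t}\big|\leq 2\,\e^{-K/4}.
\end{equation}
\end{thm}

\begin{remark}\label{remK}
The choice $r=2$ in \eqref{Kdef} gives $K\geq\lfloor\frac1{40}\lfloor\frac{n+1}{8}\rfloor^2\rfloor$ for every $d$. Hence the law of $\tau\fM$ tends to the exponential law as $n\to\infty$, uniformly in the Fano range $2\leq d\leq n$. For fixed $d$ and large $n$, the choice $r=d$ gives $K\gg_d m\gg_d n^d$. For $d\geq\sqrt n$ and large $n$, the choice $r=\lfloor\frac12\sqrt{n+1}\rfloor$ gives $K\geq\exp(c\sqrt n)$ with an absolute constant $c>0$.
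\end{remark}

Theorem \ref{thm1} follows from a statement about all points of small height. Let $J\subset\RR_{\geq0}$ be a finite union of bounded intervals, of total length $|J|>0$, and put
\begin{equation}
N_f(J)=\#\{x\in V_f(\QQ) : \tau(f)H(x)\in J\}.
\end{equation}
We write $(N)_k=N(N-1)\cdots(N-k+1)$. A Poisson variable of mean $t$ has $\E(N)_k=t^k$ for all $k$.

\begin{thm}\label{thm2}
Choose $f\in\scrF(A)$ uniformly at random. The random variables $N_f(J)$ are tight as $A\to\infty$, and every subsequential limit in distribution $N$ satisfies
\begin{equation}\label{moments}
\E(N)_k=|J|^k\qquad(1\leq k\leq K).
\end{equation}
In particular, for $0\leq j<K$,
\begin{equation}\label{bonf}
\limsup_{A\to\infty}\bigg|\Prob\big(N_f(J)=j\big)-\e^{-|J|}\frac{|J|^j}{j!}\bigg|\leq\frac{|J|^K}{j!\,(K-j)!}.
\end{equation}
\end{thm}

We record two consequences. The first is an exact limit law.

\begin{cor}\label{cor1}
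Let $2\leq d_i\leq n_i$ with $n_i\to\infty$, and let $A_i\to\infty$ sufficiently fast. Choose $f$ uniformly in $\scrF(A_i)$, of degree $d_i$ in $n_i+1$ variables. Then the point process $\sum_{x\in V_f(\QQ)}\delta_{\tau(f)H(x)}$ converges in distribution to the Poisson process of intensity one on $\RR_{\geq0}$.
\end{cor}

The second shows that large values of $\tau\fM$, which Elsenhans and Jahnel found along special sequences, occur with positive density in high dimension.

\begin{cor}\label{cor2}
The proportion of $f\in\scrF(A)$ with $\tau(f)\fM(f)>K/4$ has positive lower limit as $A\to\infty$.
\end{cor}

\begin{remark}\label{remOpen}
For fixed $(d,n)$ we do not prove that $\tau\fM$ has a limit law. We prove that all its limit laws lie within $2\e^{-K/4}$ of the exponential law, and this is informative only once $n$ is about one hundred. We expect the limit to be exactly exponential for each fixed large $n$. The method of this paper cannot show this, because it counts $k$-tuples of points that impose independent conditions on $f$, and no such tuple lies on a hypersurface when $k\geq m$. For fixed $d$, the number $K$ of moments in \eqref{moments} is within a constant factor of this barrier.
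\end{remark}

As in \cite{LeBoudec21,BLS23}, the $k$th moment is a sum, over $k$-tuples of points, of the number of short vectors in the lattice of forms vanishing at these points. The difficulty, already substantial for $k=2$ in \cite{BLS23}, is the contribution of skew lattices. We handle it without estimating their successive minima. Siegel's lemma provides very small forms through any $K$ points, and we choose these forms in disjoint sets of variables, so that their values at a further random point are independent (Section \ref{aux}). This yields an interpolation lemma, which shows that almost all the lattices have small covering radius (Section \ref{lat}). The sum over these lattices is evaluated by equidistribution (Section \ref{equi}). The same interpolation lemma shows that a random hypersurface almost never contains one of the remaining tuples (Section \ref{exc}). The proofs are completed in Sections \ref{proof2} and \ref{proof1}. The general scheme, in which a number of moments growing with the dimension leads to a Poisson limit, is that of Rogers \cite{Rogers56} and S\"odergren \cite{Sodergren11} for short vectors in random lattices.

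\section{Auxiliary forms\label{aux}}

Fix an $r$ which attains the maximum in \eqref{Kdef}, and set
\begin{equation}
s=n+1,\qquad b=\Big\lfloor\frac{s}{4r}\Big\rfloor,\qquad M=\binom{b+r-1}{r},\qquad B=A^{1/(s-d)} .
\end{equation}
Thus $M$ is the number of monomials of degree $r$ in $b$ variables, and $K\leq M/(10r)$. Since $K\geq1$ we have $b\geq2$ and $s\geq 8r$. Note also that $B\leq A$ and $AB^d=B^s$.

Until the end of Section \ref{exc} we assume that $J$ is bounded away from $0$. Implied constants may depend on $d$, $n$, $J$ and on fixed test functions, and $o(1)$ refers to $A\to\infty$. Let
\begin{equation}
\Omega=\{y\in\RR^s : y_0>0,\ \|y\|^{s-d}\in J\},\qquad \scrY=B\Omega\cap\ZZ^s .
\end{equation}
Then $\#\scrY\asymp B^s$, and $\|x\|\asymp B$ for $x\in\scrY$. In Sections \ref{aux}--\ref{exc}, the symbols $\Prob$ and $\E$ refer to the uniform measure on $\scrY$ or on $\scrY^k$.

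Select $4r$ disjoint blocks of $b$ variables. Let $S\subset\scrY$ have at most $K$ elements. Siegel's lemma \cite[Lemma 2.9.1]{BG06} states that $k<M$ homogeneous linear equations in $M$ unknowns, with integer coefficients bounded by $T\geq1$, have a non-zero integer solution with entries at most $(MT)^{k/(M-k)}$. We apply it with $T\ll B^r$, noting that $rK/(M-K)\leq\frac19$. For each $j=1,\ldots,4r$ we obtain a primitive integral form $g_j=g_j^S$ of degree $r$, in the variables of the $j$th block, such that
\begin{equation}\label{siegel}
g_j(x)=0\quad(x\in S),\qquad \|g_j\|\ll B^{1/9}.
\end{equation}
We fix one such choice for every $S$, including the empty set. For $x\in\scrY$ define
\begin{equation}
q(x|S)=\gcd\big(g_1(x),\ldots,g_{4r}(x)\big),\qquad
\mu(x|S)=\max_{j}\frac{|g_j(x)|}{\|g_j\|B^r}.
\end{equation}
We say that $x$ is \emph{separated} from $S$ if some $g_j(x)$ is non-zero. Otherwise $q(x|S)=\mu(x|S)=0$.

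\begin{lem}\label{lemValues}
Uniformly in $S$,
\begin{enumerate}
\item[(i)] $\Prob(x\text{ is not separated from }S)\ll B^{-4r}$;
\item[(ii)] $\E\big[\mu(x|S)^{-3};\ x\text{ is separated from }S\big]\ll1$;
\item[(iii)] $\E\big[q(x|S)^2\big]\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace $\scrY$ by the integer points of a cube of side $\asymp B$ containing it. The values $g_j(x)$ are then independent. Let $g$ be one of the $g_j$. By the equivalence of norms there is $v\in\{0,\ldots,r\}^b$ with $|g(v)|\asymp\|g\|$. The cube in $\ZZ^b$ is covered by $O(B^{b-1})$ progressions $x+tv$, with $t$ in an interval of length $O(B)$. On each of them $g$ is a polynomial in $t$ of degree $r$ with leading coefficient $g(v)$.

If $|g(x+tv)|\leq\epsilon\|g\|B^r$, then $t$ is within $O(\epsilon^{1/r}B)$ of a complex root of this polynomial. This event therefore has probability $\ll\epsilon^{1/r}+B^{-1}$, and by independence
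\begin{equation}
\Prob\big(\mu(x|S)\leq\epsilon\big)\ll\epsilon^4+B^{-4r}\qquad(\epsilon\geq0).
\end{equation}
The case $\epsilon=0$ is (i). If $x$ is separated from $S$, then $B^{-r-1/9}\ll\mu(x|S)\ll1$. A dyadic decomposition bounds the expectation in (ii) by $O(1+B^{3r+1/3-4r})=O(1)$.

For (iii) we use a standard fact on polynomial congruences (cf.\ \cite{KS94}). Let $P\in\ZZ[t]$ have degree $r$ and leading coefficient $c$. If $p^k\mid P(t)$, then $v_p(t-\alpha)\geq(k-v_p(c))/r$ for some root $\alpha\in\overline\QQ_p$. Two integers that are this close to the same root are equally close to each other. Hence the solutions of $P(t)\equiv0\bmod Q$ lie in at most $r^{\omega(Q)}$ classes modulo a divisor $Q'$ of $Q$ with
\begin{equation}\label{classes}
Q'\geq\big(Q/\gcd(Q,c)\big)^{1/r},
\end{equation}
where $\omega(Q)$ is the number of prime factors of $Q$. We claim that
\begin{equation}\label{divis}
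\Prob\big(Q\mid g(x)\big)\ll Q^{-7/(8r)}\qquad(1\leq Q\ll B^{r+1/9}).
\end{equation}

Suppose first that $Q\leq B$. The probability is then at most a constant times the density of zeros of $g$ modulo $Q$, which is multiplicative in $Q$. As $g$ is primitive, Lagrange interpolation shows that for each prime $p$ there is $v'\in\{0,\ldots,r\}^b$ with $v_p(g(v'))\leq b\,v_p(r!)$. Apply \eqref{classes} to each prime power in $Q$, along lines in the corresponding direction $v'$. This bounds the density by $O(r^{\omega(Q)}Q^{-1/r})$.

If $Q>B$, we use the progressions in direction $v$, for which $|c|\ll B^{1/9}\leq Q^{1/9}$. They give the bound $O(r^{\omega(Q)}(Q^{-8/(9r)}+B^{-1}))$. In our range $Q^{8/(9r)}\ll B^{80/81}$, so the first term dominates. This proves \eqref{divis}.

Finally $q(x|S)\ll B^{r+1/9}$, so independence and \eqref{divis} give $\E[q(x|S)^2]\ll\sum_{Q\geq1} Q^{2-7/2}\ll1$.
\end{proof}

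\section{Lattices of forms through given points\label{lat}}

For $\vecx=(x_1,\ldots,x_k)$ let $\Lambda_D(\vecx)$ be the lattice of integral forms of degree $D$ that vanish at $x_1,\ldots,x_k$, and let $\Lambda(\vecx)=\Lambda_d(\vecx)$. We denote by $\nu(x)$ the vector of all monomials of degree $d$ in $x$, so that $f(x)=f\cdot\nu(x)$. The covering radius of a lattice is always taken in its real span. It is comparable to the largest successive minimum.

Call $x\in\scrY$ \emph{regular} if it is primitive and $\Lambda_1(x)$ contains $s-1$ independent vectors of norm at most $B^{1/4}$. Let $\scrX\subset\scrY$ be the set of regular vectors. Part (ii) of the next lemma is due to Le Boudec \cite{LeBoudec21}.

\begin{lem}\label{lemOne}
\begin{enumerate}
\item[(i)] All but $o(B^s)$ primitive vectors in $\scrY$ are regular.
\item[(ii)] If $x\in\ZZ^s$ is primitive and $\|x\|\ll A$, then $\Lambda(x)$ contains $O(A^{m-1}\|x\|^{-d})$ forms of norm at most $A$.
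\item[(iii)] If $x\in\scrX$, $0\leq D\leq d$ and $u\in\ZZ$, there is an integral form $h$ of degree $D$ with $h(x)=u$ and $\|h\|\ll B^{1/4}+|u|B^{-D}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The dual of $\Lambda_1(x)$ is the orthogonal projection of $\ZZ^s$ to $x^\perp$. If $x$ is primitive and not regular, Mahler's transference theorem \cite[Chapter VIII]{Cassels} gives a non-zero vector of norm $O(B^{-1/4})$ in this projection. So $x$ lies in a rank two sublattice of $\ZZ^s$ of determinant $O(B^{3/4})$. A reduced basis $y,z$ of this sublattice satisfies $\|y\|\|z\|\ll B^{3/4}$, and $x=\alpha y+\beta z$ with $\alpha\ll B/\|y\|$ and $\beta\ll B/\|z\|$. The number of such $x$ is
\begin{equation}
\ll\sum_{0<\|y\|\|z\|\ll B^{3/4}}\frac{B^2}{\|y\|\|z\|}\ll B^{2+3(s-1)/4}\log B,
\end{equation}
which is $o(B^s)$ because $s\geq8$.

(ii) The real forms of degree $D\geq1$ that vanish at $x$ are spanned by the products of monomials with linear forms vanishing at $x$. Hence the covering radius of $\Lambda_D(x)$ is at most a constant times that of $\Lambda_1(x)$. The forms $x_iX_j-x_jX_i$ show that the latter is $O(\|x\|)=O(A)$. Since $\det\Lambda(x)=\|\nu(x)\|\asymp\|x\|^d$, the claim follows by comparing volumes.

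(iii) The case $D=0$ is trivial. For $D\geq1$, the integral forms with $h(x)=u$ make up a coset of $\Lambda_D(x)$, which is non-empty as $x$ is primitive. There is a real form of norm $O(|u|B^{-D})$ with value $u$ at $x$. By the proof of (ii), some element of the coset lies within $O(B^{1/4})$ of it.
\end{proof}

For $r\leq D\leq d$ put
\begin{equation}
Y_D=B^{1/2}\max(1,B^{2r-D}).
\end{equation}
From $B\leq A=B^{s-d}$ and $s\geq8r$ we get
\begin{equation}\label{Ysmall}
Y_d\leq AB^{-1/2}.
\end{equation}
The following interpolation lemma allows us to change the value of a form at one point while keeping its values at the others.

\begin{lem}\label{lemInterp}
Let $x\in\scrX$ be separated from $S$, let $r\leq D\leq d$, and let $u$ be a multiple of $q(x|S)$. Then there is an integral form $\psi$ of degree $D$ which vanishes on $S$ and satisfies
\begin{equation}
\psi(x)=u,\qquad \|\psi\|\ll Y_D+\frac{|u|}{\mu(x|S)B^D}.
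\end{equation}
\end{lem}

\begin{proof}
Put $a_j=g_j(x)\ll B^{r+1/9}$. We may suppose that the maximum defining $\mu(x|S)$ is attained at $j=1$, so that $a_1\neq0$. Write $u=\sum_ja_ju_j$ with $u_j\in\ZZ$. After reducing modulo $a_1$ we have $|u_j|\leq|a_1|$ for $j>1$, and then $|u_1|\leq|u/a_1|+\sum_{j>1}|a_j|$. Lemma \ref{lemOne} (iii) provides forms $h_j$ of degree $D-r$ with $h_j(x)=u_j$. The form $\psi=\sum_jg_jh_j$ vanishes on $S$, takes the value $u$ at $x$, and has
\begin{equation}
\|\psi\|\ll B^{1/9+1/4}+B^{2/9+2r-D}+\frac{\|g_1\|B^r}{|a_1|}\cdot\frac{|u|}{B^D}.
\end{equation}
This is the required bound.
\end{proof}

Set $D_0=\min(d,2r)$, so that $D_0\geq\max(2,r)$ and $Y_{D_0}=Y_d$. For $1\leq k\leq K+1$ we call $\vecx\in\scrX^k$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For every $i$, with $S_i=\{x_l:l\neq i\}$, we have $\mu(x_i|S_i)\geq1/\log B$ and $q(x_i|S_i)\leq\log B$.
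\item[(G2)] The forms in $\Lambda_{D_0}(\vecx)$ have no common zero in $\PP^n(\CC)$ other than $x_1,\ldots,x_k$.
\end{itemize}
The empty tuple is also called good. By (G1), the points of a good tuple are distinct and the vectors $\nu(x_i)$ are linearly independent.

Let $I(\vecx)$ be the index in $\ZZ^k$ of the image of the evaluation map $\ZZ^m\to\ZZ^k$, $f\mapsto(f(x_i))_i$, and let $\Delta(\vecx)=\|\nu(x_1)\wedge\cdots\wedge\nu(x_k)\|$. Then $\det\Lambda(\vecx)=\Delta(\vecx)/I(\vecx)$, see \cite[Lemma 4]{LeBoudec21}. We attach to a good tuple the weight
\begin{equation}\label{Wdef}
W(\vecx)=\frac{I(\vecx)}{\Delta(\vecx/B)},\qquad\text{so that}\qquad
\frac{A^{m-k}}{\det\Lambda(\vecx)}=A^mB^{-sk}\,W(\vecx).
\end{equation}
The empty tuple has weight $1$.

\begin{lem}\label{lemGood}
Let $1\leq k\leq K+1$.
\begin{enumerate}
\item[(i)] All but $o(B^{sk})$ tuples in $\scrX^k$ are good.
\item[(ii)] If $\vecx$ is good and $r\leq D\leq d$, then $\Lambda_D(\vecx)$ has covering radius $O(Y_D)$.
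\item[(iii)] $\E\big[W(\vecx)^{6/5};\ \vecx\text{ is good}\big]\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lemValues} and Chebyshev's inequality, (G1) fails with probability $O((\log B)^{-2})$. For (G2) we use the trisecant lemma \cite[Proposition 2.6]{CC02}: if an irreducible non-degenerate complex projective variety has codimension at least $k$, then the span of $k$ general points of the variety meets it in no further point. The Veronese variety of degree $D_0$ has codimension $m_0-s$, where $m_0=\binom{n+D_0}{n}$. Since $m_0\geq\max(M,4s)$, we have $m_0-s\geq m_0/10+1\geq K+1$. So (G2) holds outside a fixed proper Zariski closed set, and this set contains $O(B^{sk-1})$ tuples from $\scrY^k$.

(ii) Let $Q=\prod_iq(x_i|S_i)\leq(\log B)^k$, and let $\varphi$ be a real form of degree $D$ vanishing at all the $x_i$. Choose an integral form $f\equiv0\bmod Q$ with $\|f-\varphi\|\ll Q$. Each $f(x_i)$ is a multiple of $Q$ of size $O(QB^D)$. By Lemma \ref{lemInterp} there is a form $\psi_i$ vanishing on $S_i$ with $\psi_i(x_i)=f(x_i)$ and $\|\psi_i\|\ll Y_D+Q\log B\ll Y_D$. Then $f-\sum_i\psi_i$ lies in $\Lambda_D(\vecx)$ and is within $O(Y_D)$ of $\varphi$.

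(iii) Put $T_i=\{x_1,\ldots,x_{i-1}\}$, and suppose first that each $x_i$ is separated from $T_i$. By Lemma \ref{lemInterp}, the image of the evaluation map contains a triangular system of vectors with diagonal entries $q(x_i|T_i)$. Hence $I(\vecx)\leq\prod_iq(x_i|T_i)$. Next, the forms $g_j^{T_i}X_l^{d-r}$ are orthogonal to $\nu(x_1),\ldots,\nu(x_{i-1})$. Pairing them with $\nu(x_i/B)$ shows that the distance from $\nu(x_i/B)$ to the span of these vectors is $\gg\mu(x_i|T_i)$. Therefore
\begin{equation}\label{Wbound}
W(\vecx)\ll\prod_{i=1}^k\frac{q(x_i|T_i)}{\mu(x_i|T_i)} .
\end{equation}
Lemma \ref{lemValues} and H\"older's inequality give, uniformly in $S$,
\begin{equation}\label{holder}
\E\bigg[\bigg(\frac{q(x|S)}{\mu(x|S)}\bigg)^{6/5};\ x\text{ is separated from }S\bigg]\ll1 .
\end{equation}
Averaging successively over $x_k,x_{k-1},\ldots,x_1$, we find that these tuples contribute $O(1)$. The remaining good tuples have probability $O(B^{-4r})$. For them, \eqref{Wbound} holds with $S_i$ in place of $T_i$, so that $W(\vecx)\ll(\log B)^{2k}$, and their contribution is $o(1)$.
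\end{proof}

By \eqref{Ysmall} and Lemma \ref{lemGood} (ii), the lattice of a good tuple has covering radius $O(AB^{-1/2})$. In particular, for every fixed $C$,
\begin{equation}\label{upper}
\#\{f\in\Lambda(\vecx):\|f\|\leq CA\}\ll A^mB^{-sk}\,W(\vecx).
\end{equation}

\section{Equidistribution and local densities\label{equi}}

We equip $\RR^m\times\prod_p\ZZ_p^m$ with the product $dF$ of Lebesgue measure and the Haar probability measures. For $F=(F_\infty,(F_p)_p)$ with nonsingular components, let
\begin{equation}
\tau_w(F)=\frac12\,\sigma_\infty(F_\infty)\prod_{p\leq w}\sigma_p(F_p),\qquad \tau(F)=\lim_{w\to\infty}\tau_w(F).
\end{equation}
An integral form $f$ gives the point $f_A=(f/A,(f)_p)$ of this space, and $\tau(f_A)=A\,\tau(f)$.

The next lemma shows in particular that $\tau(F)$ exists almost everywhere. We say that a form has \emph{mild reduction} at $p$ if it defines a hypersurface over $\overline\FF_p$ which is smooth or whose only singularity is one ordinary double point.

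\begin{lem}\label{lemTail}
\begin{enumerate}
\item[(i)] If $p$ is large and the nonsingular form $f\in\ZZ_p^m$ has mild reduction, then $\sigma_p(f)=1+O(p^{-2})$.
\item[(ii)] Consider the forms whose reduction is not mild at some prime $p>w$. Both their measure in $\prod_p\ZZ_p^m$ and their upper density in $\ZZ^m$ tend to $0$ as $w\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A hypersurface of degree $d$ in $\PP^n$ with at most isolated singularities has $(p^n-1)/(p-1)+O(p^{n/2})$ points over $\FF_p$, see \cite{Hooley91}. By Hensel's lemma the smooth points contribute $1+O(p^{1-n/2})$ to $\sigma_p(f)$. On the residue disc of a double point, the Morse lemma transforms the affine equation into $Q(y)=c$, where $y\in p\ZZ_p^n$ and $Q$ is a unimodular quadratic form. The vectors $y$ of valuation $j$ contribute $O(p^{-j(n-2)})$, so the disc contributes $O(p^{2-n})$. Both errors are $O(p^{-2})$, since $n\geq7$.

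(ii) The discriminant hypersurface is irreducible, and its generic member has a single ordinary double point. For large $p$, the reductions that are not mild therefore lie in a fixed closed subscheme of affine $m$-space of codimension at least two. They have measure $O(p^{-2})$ in $\ZZ_p^m$, which gives the first claim. The second is Ekedahl's sieve \cite{Ekedahl91}, used in the same way in \cite{PV04}: the integer vectors which reduce into such a subscheme at some prime $p>w$ have upper density tending to $0$.
\end{proof}

A \emph{test function} is a product $\Phi(F)=\Phi_\infty(F_\infty)\prod_p\Phi_p(F_p)$ of non-negative functions, where $\Phi_\infty$ is continuous with compact support in the open unit ball, each $\Phi_p$ is locally constant, and $\Phi_p=1$ for almost all $p$. For real tuples $\vecy$ and $p$-adic tuples $\vecx$ whose Veronese vectors are linearly independent, define
\begin{equation}
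\ell_\infty(\vecy)=\frac1{\Delta(\vecy)}\int_{\substack{f\in\RR^m\\ f(y_i)=0\ \forall i}}\Phi_\infty(f)\,df,
\qquad
\ell_p(\vecx)=I_p(\vecx)\int_{\substack{f\in\ZZ_p^m\\ f(x_i)=0\ \forall i}}\Phi_p(f)\,df .
\end{equation}
The first integral is with respect to Euclidean measure on the subspace and the second with respect to Haar probability measure on the submodule. The factor $I_p(\vecx)$ is the index of the image of the evaluation map $\ZZ_p^m\to\ZZ_p^k$. Each of these functions is continuous on an open set of full measure. Let $U_p=\ZZ_p^s\setminus p\ZZ_p^s$.

\begin{lem}\label{lemLeray}
For $1\leq k<m$,
\begin{equation}
\int_{\Omega^k}\ell_\infty\,d\vecy=\int_{\RR^m}\Phi_\infty\cdot\big(\tfrac12|J|\sigma_\infty\big)^k\,df,
\qquad
\int_{U_p^k}\ell_p\,d\vecx=\int_{\ZZ_p^m}\Phi_p\,\sigma_p^k\,df .
\end{equation}
\end{lem}

\begin{proof}
Consider the zero set of the map $(f,\vecx)\mapsto(f(x_i))_i$. Let $Z'$ be the open subset on which the $\nu(x_i)$ are independent, and $Z''$ the open subset on which all $\nabla f(x_i)$ are non-zero. The map is a submersion in $f$ on $Z'$ and a submersion in $\vecx$ on $Z''$, so $Z'\cup Z''$ carries a Gelfand--Leray measure over each completion of $\QQ$. Integrate $\Phi_\infty$, respectively $\Phi_p$, against this measure, with $\vecx$ restricted to $\Omega^k$, respectively $U_p^k$. On $Z'$ we integrate first over $f$ and obtain the left hand sides. On $Z''$ we integrate first over $\vecx$ and obtain the right hand sides. In the real case we use here that the Leray measure of the cone $f=0$ is homogeneous of degree $s-d$, and so gives $\Omega$ the mass $\frac12|J|\sigma_\infty(f)$.

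It remains to check that $Z'$ and $Z''$ differ by null sets. If $f$ is nonsingular, its cone is geometrically irreducible, and the image of the cone under $\nu$ spans a space of dimension $m-1\geq k$. The dependent $k$-tuples on the cone thus form a proper subvariety. This shows that $Z''\setminus Z'$ is null and that $Z'$ meets $Z''$. As a variety, $Z'$ is a vector bundle over an open subset of affine space, hence geometrically irreducible. Its proper closed subset $Z'\setminus Z''$ is therefore null as well.
\end{proof}

Let $G_k(f)$ denote the number of good $k$-tuples $\vecx$ with $f\in\Lambda(\vecx)$. By \eqref{upper} and Lemma \ref{lemGood} (iii),
\begin{equation}\label{Gbound}
A^{-m}\sum_{\|f\|\leq A}G_k(f)\ll1\qquad(1\leq k\leq K+1).
\end{equation}

\begin{thm}\label{thmMean}
For $1\leq k\leq K$ and every test function $\Phi$,
\begin{equation}\label{mean}
\lim_{A\to\infty}A^{-m}\sum_{f\in\ZZ^m}\Phi(f_A)\,G_k(f)=\int\Phi(F)\big(|J|\tau(F)\big)^k\,dF .
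\end{equation}
\end{thm}

\begin{proof}
We allow $k\leq K+1$ for the moment, and write $\Sigma_k(A)$ for the expression under the limit. The function $\prod_p\Phi_p$ is periodic with a fixed period $Q$. For good $\vecx$, split $\Lambda(\vecx)$ into cosets of $Q\Lambda(\vecx)$. On each coset, the sum of $\Phi_\infty(f/A)$ is a Riemann sum of mesh $O(B^{-1/2})$. Using \eqref{Wdef}, the identity $I=\prod_pI_p$ and the Chinese Remainder Theorem, we obtain
\begin{equation}
A^{-m}\sum_{f\in\Lambda(\vecx)}\Phi(f_A)=B^{-sk}\Big(\ell_\infty(\vecx/B)\prod_p\ell_p(\vecx)+o\big(W(\vecx)\big)\Big),
\end{equation}
uniformly in $\vecx$. By Lemma \ref{lemGood} (iii), the error terms sum to $o(1)$.

Take $w$ so large that $\Phi_p=1$, and hence $\ell_p=I_p$, for $p>w$. Put
\begin{equation}
\ell^{(w)}(\vecx)=\ell_\infty(\vecx/B)\prod_{p\leq w}\ell_p(\vecx).
\end{equation}
Both $\ell^{(w)}$ and the full product are $O(W)$. They agree unless $I(\vecx)>w$, in which case $W(\vecx)\gg w$. Lemma \ref{lemGood} (iii) now gives
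\begin{equation}\label{trunc}
\Sigma_k(A)=B^{-sk}\sum_{\vecx\text{ good}}\ell^{(w)}(\vecx)+O(w^{-1/5})+o(1).
\end{equation}

By M\"obius inversion, the points $(x/B,(x)_{p\leq w})$ with $x\in\scrY$ primitive, each given mass $B^{-s}$, equidistribute in $\Omega\times\prod_{p\leq w}U_p$. The limit measure is $c_w=\prod_{p>w}(1-p^{-s})$ times the product of the Lebesgue and Haar measures. By Lemmas \ref{lemOne} (i) and \ref{lemGood} (i), the good tuples equidistribute with respect to the $k$th power of this measure. The summand in \eqref{trunc} is given by a fixed function which is continuous almost everywhere, and it is uniformly integrable by Lemma \ref{lemGood} (iii). So the sum converges to the corresponding integral, which is evaluated in Lemma \ref{lemLeray}. Thus
\begin{equation}\label{approx}
\limsup_{A\to\infty}\bigg|\Sigma_k(A)-c_w^k\int\Phi\cdot\big(|J|\tau_w\big)^k\,dF\bigg|\ll w^{-1/5}.
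\end{equation}

For $k=K+1$, the estimates \eqref{approx} and \eqref{Gbound} show that $\int\Phi\,\tau_w^{K+1}dF$ is bounded as $w\to\infty$. Since $\tau_w\to\tau$ almost everywhere, it follows that $\int\Phi\,\tau_w^k\,dF\to\int\Phi\,\tau^k\,dF$ for $k\leq K$. Letting $w\to\infty$ in \eqref{approx} proves \eqref{mean}.
\end{proof}

\section{Exceptional tuples\label{exc}}

A tuple that is not good may lie on far more than its share of hypersurfaces, so Lemma \ref{lemGood} (i) alone does not allow us to discard such tuples. We avoid counting all of them by looking only at the first point at which a tuple ceases to be good. For $0\leq k\leq K$, let $E_k(f)$ be the number of tuples $(x_1,\ldots,x_k,x)$ of distinct zeros of $f$ in $\scrX$ such that $(x_1,\ldots,x_k)$ is good and $(x_1,\ldots,x_k,x)$ is not.

\begin{lem}\label{lemExc}
For $0\leq k\leq K$, we have $A^{-m}\sum_{\|f\|\leq A}E_k(f)=o(1)$.
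\end{lem}

\begin{proof}
Fix a good tuple $\vecx$, put $S=\{x_1,\ldots,x_k\}$, and let $x\in\scrX\setminus S$. Denote by $R(\vecx,x)$ the number of $f\in\Lambda(\vecx)$ with $\|f\|\leq A$ and $f(x)=0$. Suppose we can find $L$ forms $\psi\in\Lambda(\vecx)$ of norm $O(A)$ with distinct values at $x$. The translates by these $\psi$ of the set counted by $R(\vecx,x)$ are disjoint, so \eqref{upper} gives
\begin{equation}\label{packing}
R(\vecx,x)\ll A^mB^{-sk}\,W(\vecx)/L .
\end{equation}

{\bf Case 1:} $x$ is separated from $S$. By Lemma \ref{lemInterp} and \eqref{Ysmall}, every multiple $u$ of $q(x|S)$ with $|u|\leq\mu(x|S)AB^d$ is the value at $x$ of such a $\psi$. So we may take $L\geq B^s\mu(x|S)/q(x|S)$. The contribution of this case to $A^{-m}\sum E_k(f)$ is at most a constant times the expectation, over $\scrY^{k+1}$, of
\begin{equation}
W(\vecx)\,\frac{q(x|S)}{\mu(x|S)}
\end{equation}
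restricted to the tuples in question. By Lemma \ref{lemGood} (iii) and \eqref{holder}, this function is bounded in $L^{6/5}$. By Lemma \ref{lemGood} (i), the tuples in question have probability $o(1)$. H\"older's inequality shows that the contribution is $o(1)$.

{\bf Case 2:} $x$ is not separated from $S$. Distinct elements of $\scrX$ are distinct points of $\PP^n$. By (G2) and Lemma \ref{lemGood} (ii), there is therefore a form $g\in\Lambda_{D_0}(\vecx)$ with $\|g\|\ll Y_d$ and $g(x)\neq0$. (For $k=0$ take a monomial.) Recall that $A/Y_d\geq B^{1/2}$. By Lemma \ref{lemOne} (iii), every integer $u$ with $|u|\leq AB^{d-D_0}/Y_d$ equals $h(x)$ for some form $h$ of degree $d-D_0$ and norm $O(A/Y_d)$. The products $\psi=gh$ show that we may take
\begin{equation}
L\geq AB^{d-D_0}/Y_d=B^{s-2r-1/2}.
\end{equation}
By Lemma \ref{lemValues} (i), this case occurs for $O(B^{s-4r})$ vectors $x$. Summing \eqref{packing} over these $x$ and over all good $\vecx$, we obtain a contribution $O(B^{1/2-2r})=o(1)$.
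\end{proof}

\section{Proof of Theorem \ref{thm2}\label{proof2}}

In this section $f$ is uniformly distributed among all integral forms with $\|f\|\leq A$, and $J$ is no longer required to be bounded away from $0$. The point $f_A$ converges in distribution to a uniform random element $F$ of $\{\|F_\infty\|\leq1\}\times\prod_p\ZZ_p^m$. We first measure heights in units of $A$, and set
\begin{equation}
\scrN_f(J)=\#\{x\in V_f(\QQ):H(x)/A\in J\}.
\end{equation}
By Lemma \ref{lemOne} (ii), uniformly for $t$ in a bounded range,
\begin{equation}\label{first}
\E\,\scrN_f([0,t])\ll A^{-1}\sum_{0<\|x\|^{s-d}\leq tA}\|x\|^{-d}\ll t .
\end{equation}
In particular $\scrN_f(J)$ is tight.

\begin{thm}\label{thmMixed}
If $(f_A,\scrN_f(J))$ converges in distribution to $(F,\scrN(J))$ along a sequence of $A\to\infty$, then almost surely
\begin{equation}\label{cond}
\E\big[(\scrN(J))_k\,\big|\,F\big]=\big(|J|\tau(F)\big)^k\qquad(1\leq k\leq K).
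\end{equation}
\end{thm}

\begin{proof}
Suppose first that $J$ is bounded away from $0$, and let $Z(f)$ be the number of zeros of $f$ in $\scrX$. By Lemma \ref{lemOne} (i), only $o(B^s)$ points of $\PP^n(\QQ)$ with $H(x)/A\in J$ have no representative in $\scrX$. By Lemma \ref{lemOne} (ii), each of them lies on $V_f$ with probability $O(B^{-s})$. Hence $\scrN_f(J)=Z(f)$ with probability $1-o(1)$.

By Lemma \ref{lemExc}, we have $E_0(f)=\cdots=E_K(f)=0$ with probability $1-o(1)$. In that event, induction on the length shows that every tuple of at most $K+1$ distinct zeros in $\scrX$ is good. Therefore
\begin{equation}\label{agree}
\Prob\big(G_k(f)=(\scrN_f(J))_k\big)\to1\qquad(1\leq k\leq K).
\end{equation}

Appending a further zero to a good $k$-tuple produces a tuple counted either by $G_{k+1}$ or by $E_k$. So $G_kZ\leq kG_k+G_{k+1}+E_k$, and $\E[G_kZ]\ll1$ by \eqref{Gbound} and Lemma \ref{lemExc}. As $G_k\leq Z^k$, the variables $G_k(f)$ are uniformly integrable. Combining this with \eqref{agree} and Theorem \ref{thmMean}, we find for every test function
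\begin{equation}
\E\big[\Phi(F)(\scrN(J))_k\big]=\lim_{A\to\infty}\E\big[\Phi(f_A)G_k(f)\big]=\E\big[\Phi(F)(|J|\tau(F))^k\big].
\end{equation}
This proves \eqref{cond}.

For general $J$, let $J_i=J\cap[1/i,\infty)$ and pass to a subsequence along which all $\scrN_f(J_i)$ converge jointly with $(f_A,\scrN_f(J))$. By \eqref{first}, the limits $\scrN(J_i)$ increase almost surely to $\scrN(J)$. The claim follows by monotone convergence.
\end{proof}

We now normalize by $\tau(f)$. Singular forms have density zero and may be ignored. On nonsingular forms, $\sigma_p$ is locally constant, $\sigma_\infty$ is continuous, and the condition $\sigma_\infty>0$ is open and closed. Moreover a local density is positive precisely when the form is soluble at that place. Together with Lemma \ref{lemTail}, this gives the joint convergence in distribution
\begin{equation}\label{joint}
\big(f_A,\ A\tau(f),\ \mathbf 1\{f\in\scrF(A)\}\big)\longrightarrow\big(F,\ \tau(F),\ \mathbf 1\{F\in\scrF\}\big),
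\end{equation}
where $\scrF$ is the set of $F$ with $\tau(F)>0$ and every $F_p$ primitive. The set $\scrF$ has positive measure: each local condition holds with positive probability, and by Lemma \ref{lemTail} the conditions at all $p>w$ hold with probability close to one.

Given any sequence of $A\to\infty$, pass to a subsequence along which \eqref{joint} converges jointly with $N_f(J)$, viewed in $\ZZ_{\geq0}\cup\{\infty\}$, and with $\scrN_f(J')$ for all finite unions $J'$ of bounded intervals with rational endpoints. Denote the limits by $N$ and $\scrN(J')$. By definition,
\begin{equation}
N_f(J)=\scrN_f(u^{-1}J),\qquad u=A\tau(f).
\end{equation}

Let $\epsilon>0$. We can cover $\RR_{>0}$ by countably many open intervals $U$, for each of which there are sets $J^\pm$ with rational endpoints such that
\begin{equation}
J^-\subset u^{-1}J\subset J^+,\qquad \big|\,u|J^\pm|-|J|\,\big|\leq\epsilon\qquad(u\in U).
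\end{equation}
On the event $\tau(F)\in U$ we then have $\scrN(J^-)\leq N\leq\scrN(J^+)$ almost surely. So $N$ is finite on this event, and Theorem \ref{thmMixed} yields
\begin{equation}
\big(|J^-|\tau(F)\big)^k\leq\E\big[(N)_k\,\big|\,F\big]\leq\big(|J^+|\tau(F)\big)^k\qquad(1\leq k\leq K).
\end{equation}
Letting $\epsilon\to0$, we conclude that $\E[(N)_k\,|\,F]=|J|^k$ almost surely on $\scrF$. By \eqref{joint}, the law of $N_f(J)$ given $f\in\scrF(A)$ converges to the law of $N$ given $F\in\scrF$. This proves tightness and \eqref{moments}.

Finally, by the Bonferroni inequalities, every random variable in $\ZZ_{\geq0}$ that satisfies \eqref{moments} takes the value $j<K$ with a probability lying between the two sums
\begin{equation}
\sum_{i=0}^{K-j-1}(-1)^i\frac{|J|^{j+i}}{j!\,i!}\qquad\text{and}\qquad\sum_{i=0}^{K-j}(-1)^i\frac{|J|^{j+i}}{j!\,i!}.
\end{equation}
This applies both to our limit laws and to the Poisson law of mean $|J|$, and \eqref{bonf} follows.
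\qed

\section{Proof of Theorem \ref{thm1} and its corollaries\label{proof1}}

Let $f$ again be uniform in $\scrF(A)$. We have $\tau(f)\fM(f)>t$ if and only if $N_f([0,t])=0$. For $0<t\leq K/4$, the case $j=0$ of \eqref{bonf} gives
\begin{equation}\label{void}
\limsup_{A\to\infty}\big|\Prob\big(\tau(f)\fM(f)>t\big)-\e^{-t}\big|\leq\frac{t^K}{K!}\leq\Big(\frac{\e}{4}\Big)^K<\e^{-K/4}.
\end{equation}
Both functions of $t$ are decreasing, they agree at $t=0$, and $\e^{-t}$ is continuous. Applying \eqref{void} on an arbitrarily fine finite grid therefore shows that it holds uniformly on $[0,K/4]$. For $t\geq K/4$, both functions are bounded by their values at $K/4$, and so lie in $[0,2\e^{-K/4}]$ for large $A$. This proves Theorem \ref{thm1}.

Corollary \ref{cor2} is the case $t=K/4$ of \eqref{void}.

For Corollary \ref{cor1}, recall from Remark \ref{remK} that $K(d_i,n_i)\to\infty$. By \eqref{bonf} and a diagonal argument, if $A_i$ grows fast enough then $N_f(J)$ converges in distribution to a Poisson variable of mean $|J|$, simultaneously for all finite unions $J$ of bounded intervals with rational endpoints. By Kallenberg's criterion \cite[Chapter 4]{Kallenberg17}, convergence of the probabilities of $N_f(J)=0$ and of $N_f(J)>1$ for these sets implies convergence to the Poisson process.
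\qed

\end{document}
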